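\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uR}{\underline{\R}}
\newcommand{\uC}{\underline{\C}}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\sG}{\widetilde{\mathrm{G}}_2}
\newcommand{\sph}{\widetilde{\varphi}}
\newcommand{\sg}{\widetilde{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\title[Existence of $\sG$-structures via degeneracy loci]
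{Existence of $\sG$-structures on spin 7-manifolds via degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, elementary proof of Mayther's theorem, conjectured by L\^e, that an
oriented 7-manifold carries a $\sG$-structure precisely when it is spin. The existing proof rests
on Thomas's theorem on tangent 2-fields when the manifold is closed, and on a theorem of Massey and
an inverse limit argument when it is open. Here all three are replaced by one general position
argument, which reduces the problem to the fact that orientable 3-manifolds are spin.
\end{abstract}
\maketitle

\section{Introduction}

Let $\theta^1,\dots,\theta^7$ be dual to the standard basis $e_1,\dots,e_7$ of $\R^7$, and consider
the 3-forms:
\begin{equation}\label{forms}
\begin{aligned}
\varphi_0&=\theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356},\\
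\sph_0&=\theta^{123}-\theta^{145}-\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}.
\end{aligned}
\end{equation}
Their stabilisers in $\GL_+(7;\R)$ are the compact group $\Gtwo$ and the split group $\sG$. A 3-form
on an oriented 7-manifold $M$ is called a $\Gtwo$ 3-form (respectively, a $\sG$ 3-form) if every
tangent space has an oriented basis in which it equals $\varphi_0$ (respectively, $\sph_0$). Such a
form is the same thing as a $\Gtwo$-structure (respectively, a $\sG$-structure) on $M$. Throughout,
manifolds are smooth, Hausdorff and second countable. The subject of this paper is the following
result.

\begin{Thm}[{Mayther \cite[Thm.~1.3]{May}}]\label{main}
An oriented 7-manifold, compact or not and with or without boundary, carries a $\sG$-structure
precisely when it is spin.
\end{Thm}

The closed case is due to L\^e, who suggested that closedness could be dropped
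\cite[Remark~2.3]{Le}. The hard direction is existence, and in both papers it comes down to finding
two everywhere linearly independent vector fields.

On a closed manifold, these fields come from a theorem of Thomas \cite{Th1,Th2}, which L\^e uses by
way of \cite[Thm.~3.2]{FKMS}. Besides $w_6(M)=0$, that theorem requires the vanishing of a secondary
obstruction in $H^7(M;\Z/2)$. Thomas computed this obstruction with higher order cohomology
operations; it can also be computed by $K$-theory and index theory \cite{AD}. The most direct
treatment known to me, by \v{C}adek, Crabb and Sala\v{c} \cite[Thm.~3.1 and Prop.~3.2]{CCS}, again
concerns closed manifolds and uses $\Z/2$-equivariant $KO$-theory. On an open manifold, $w_6(M)$ is
the only obstruction. Mayther deduces its vanishing from Massey's theorem for closed manifolds
\cite{Mas} by doubling, exhaustion by compact submanifolds and a $\varprojlim^1$ calculation.

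I use none of these results. Instead, I construct the vector fields directly, in the same way for
closed and open manifolds.

\begin{Thm}\label{fields}
Every spin 7-manifold, compact or not and with or without boundary, carries three everywhere
linearly independent vector fields.
\end{Thm}

This statement also follows from the work just described; the contribution here is its proof. Two
generic sections of a rank 3 complex subbundle of $TM$ yield seven vector fields which form a frame
away from an orientable 3-manifold $Y$. Along $Y$ they span a rank 3 bundle, which is trivial because
$w_2(Y)=0$. Thus three linear combinations of the seven fields are independent along $Y$. Their
coefficients define a map from $Y$ to a 3-connected Stiefel manifold, so they extend to $M$, and any
such extension solves the problem. Beyond the standard transitive actions of $\Spin(7)$ and $\Gtwo$,
only transversality and elementary bundle theory are needed.

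As in \cite[Thm.~1.4]{May}, Theorem \ref{main} has a consequence for closed forms. Call the Hodge
dual of a $\sG$ 3-form a $\sG$ 4-form. Mayther's $h$-principle \cite[Thm.~1.2]{MayH} states, in
particular, that if an oriented 7-manifold has a $\sG$ $p$-form ($p=3$ or $4$), then it has a closed
one in each degree $p$ de Rham class. Quoting that separate result, which is used nowhere else in this
paper, gives:

\begin{Cor}
On a spin 7-manifold, each de Rham class of degree $p\in\{3,4\}$ contains a closed $\sG$ $p$-form.
\end{Cor}

Several ingredients are borrowed. The existence of $\Gtwo$-structures on spin 7-manifolds is due to
Gray \cite{Gray}; for the spinorial argument, see \cite[Remark~3]{Br2}. The passage from a
$\Gtwo$-structure and two vector fields to a $\sG$-structure follows \cite{FKMS,Le}, and the explicit
formula which I verify for it is that of \cite[Lem.~3.3]{May}. Studying vector fields through the
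locus where a generic bundle map drops rank is an idea which goes back to Stiefel \cite{Sti} and was
developed systematically, using normal bordism, by Koschorke \cite{Kos}. I have not found the present
proof of Theorem \ref{fields} in the literature.

\section{Preliminaries}

\subsection{Linear algebra of $\Gtwo$ and $\sG$ forms}

Let $g_0$ be the Euclidean metric on $\R^7$ and let
$\sg_0=\sum_{j\le3}(\theta^j)^{\otimes2}-\sum_{j\ge4}(\theta^j)^{\otimes2}$. The following facts are
classical; see \cite[\S2]{Br1}, \cite[\S2]{Br2} and \cite[Chs.~6 and 14]{Har}.
\begin{itemize}
\item[(G1)] $\Gtwo$ preserves $g_0$, and $\sG$ preserves $\sg_0$.
\item[(G2)] $\Gtwo$ is transitive on orthonormal pairs in $\R^7$. The stabiliser of $e_1$ is
$\SU(3)$, acting in the standard way on $e_1^\perp\cong\C^3$.
\item[(G3)] $\Spin(7)$ is transitive on the unit sphere of its real 8-dimensional spin
representation, and the stabiliser of a suitable unit spinor projects isomorphically onto
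$\Gtwo\subset\SO(7)$.
\end{itemize}

By (G1), a $\Gtwo$ or $\sG$ 3-form $\varphi$ determines a metric $g$, and hence a cross product,
defined by $g(a\times b,c)=\varphi(a,b,c)$. In both cases:
\begin{equation}\label{norm}
g(a\times b,a\times b)=g(a,a)\,g(b,b)-g(a,b)^2 .
\end{equation}
For $\varphi_0$, this follows from (G2) and $e_1\times e_2=e_3$. Being polynomial, the identity then
holds for the complex multilinear extensions to $\C^7$. The map $\diag(1,-1,-1,i,i,i,i)$ pulls
$(\varphi_0,g_0)$ back to $(\sph_0,\sg_0)$, so it holds for $\sph_0$ too.

I also need the cross product on $\C^3$. For $a,b\in\C^3$, define $a\boxtimes b\in\C^3$ by
$\langle c,a\boxtimes b\rangle=\det(a,b,c)$ for all $c$, where the Hermitian product is linear in its
first argument. This operation is $\SU(3)$-equivariant. It vanishes if $a,b$ are dependent over $\C$.
Otherwise $\det(a,b,a\boxtimes b)=|a\boxtimes b|^2\ne0$, so $(a,b,a\boxtimes b)$ is a basis of
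$\C^3$.

\subsection{Standard topological tools}

Trivial bundles are denoted $\uR^k$ and $\uC^k$. I take the following from \cite{Ste,MS}.
\begin{itemize}
\item[(T1)] Let $X$ be a CW complex of dimension at most $n$. Each fibre bundle over $X$ with
$(n-1)$-connected fibre has a section, and each map from $X$ to an $n$-connected space is homotopic to
a constant. When the data are smooth, the section and the homotopy can be taken smooth.
\item[(T2)] An oriented 7-manifold without boundary has a nowhere zero vector field. (On each
component the only obstruction is the Euler class. It satisfies $2e=0$, since the rank is odd, and it
lies in a group which is $\Z$ or $0$.)
\item[(T3)] An oriented bundle is spin exactly when $w_2=0$. The class $w_2$ is additive on
orientable bundles, and equals $c_1$ modulo 2 on complex bundles.
\end{itemize}

The next two lemmas are also well known. Their proofs are recalled to show that neither needs
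compactness; for the first, compare \cite[Ch.~VII]{Kir} and \cite[\S6.2]{Les}.

\begin{Lem}[Stiefel]\label{stiefel}
Every orientable 3-manifold $Y$ without boundary has $w_2(Y)=0$.
\end{Lem}

\begin{proof}
It is enough to evaluate $w_2(Y)$ on each class in $H_2(Y;\Z/2)\cong H^1_c(Y;\Z/2)$. Such a class is
represented by a closed embedded surface $S$, namely the zero set of a generic section of the
corresponding real line bundle, chosen to be non-zero outside a compact set. As $Y$ is orientable,
$TY|_S\cong TS\oplus\det TS$. Hence $w_2(Y)|_S=w_2(S)+w_1(S)^2$, and both terms evaluate on $[S]$ to
$\chi(S)$ modulo 2.
\end{proof}

\begin{Lem}\label{generic}
Let $E$ be a rank 3 complex vector bundle over a 7-manifold $M$ without boundary. There is a nowhere
zero, complex linear bundle map $s:\uC^2\to E$ whose rank one locus $Y$ is a 3-dimensional submanifold
without boundary, closed as a subset of $M$, with normal bundle $\Hom_\C(\ker s|_Y,\coker s|_Y)$.
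\end{Lem}

Here and below, $Y$ may be empty, disconnected or non-compact.

\begin{proof}
Let $\Sigma_r\subset\Hom_\C(\uC^2,E)$ consist of the maps of rank $r$. The zero section $\Sigma_0$
has real codimension 12. Given a rank one map $A:\C^2\to\C^3$, choose bases in which $A$ and a nearby
map $B$ have the block forms:
\[
A=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
B=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad a,b\in\C,\quad c,d\in\C^2 .
\]
Then $B$ has rank one exactly when $d-ca^{-1}b=0$. The derivative of the left-hand side at $A$ is the
natural surjection $\Hom_\C(\C^2,\C^3)\to\Hom_\C(\ker A,\coker A)$. Hence $\Sigma_1$ is a submanifold
of real codimension 4, whose normal space at $A$ is canonically $\Hom_\C(\ker A,\coker A)$.

Take finitely many sections of $\Hom_\C(\uC^2,E)$ which span every fibre over $\R$. By parametric
transversality \cite[Ch.~2, \S3]{GP}, almost every linear combination $s$ of them is transverse to
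both $\Sigma_0$ and $\Sigma_1$. Since $12>7$, such an $s$ misses $\Sigma_0$. Thus
$Y=s^{-1}(\Sigma_1)$ is the closed set $\{\operatorname{rank}s\le1\}$, and transversality gives its
dimension and normal bundle.
\end{proof}

\section{Existence of $\sG$-structures}

This section proves Theorems \ref{fields} and \ref{main}, in that order. The key step is the
following.

\begin{Prop}\label{key}
Let $M$ be a spin 7-manifold without boundary. There are a 3-dimensional submanifold $Y$ without
boundary, closed as a subset of $M$, and a bundle map $\Phi:\uR^7\to TM$ such that:
\begin{enumerate}
\item $\Phi$ is invertible over $M\setminus Y$;
\item the image of $\Phi|_Y$ is a trivial rank 3 subbundle of $TM|_Y$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix a Riemannian metric and a spin structure. The real spinor bundle has rank 8, so it has a unit
section by (T1). By (G3), this gives a $\Gtwo$-structure. By (T2) and (G2), a unit vector field
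reduces it further to $\SU(3)$. Thus $TM=\uR\oplus E$, where $E$ is a rank 3 complex bundle on which
$\boxtimes$ is defined.

Take $s$ and $Y$ from Lemma \ref{generic}, and regard $s$ as a pair of sections $s_1,s_2$ of $E$.
Identify $\R^7$ with $\R\oplus\C^3$ and set:
\[
\Phi(t,z_1,z_2,z_3)=\big(t,\;z_1s_1+z_2s_2+z_3(s_1\boxtimes s_2)\big)\in\uR\oplus E .
\]
Away from $Y$, the sections $s_1,s_2,s_1\boxtimes s_2$ form a complex basis of $E$, which proves (1).

Write $K$, $L$ and $W$ for the kernel, image and cokernel of $s|_Y$. These are complex bundles of
ranks 1, 1 and 2. Since $s_1\boxtimes s_2$ vanishes on $Y$, the image of $\Phi|_Y$ is $\uR\oplus L$.
Now decompose $TM|_Y$ in two ways:
\begin{equation}\label{twoways}
TY\oplus(K^*\otimes_\C W)\;\cong\;TM|_Y\;\cong\;\uR\oplus L\oplus W .
\end{equation}
Complex bundles are orientable, so $Y$ is orientable. Because $W$ has rank 2, one has
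$c_1(K^*\otimes_\C W)=c_1(W)-2c_1(K)$, and therefore $w_2(K^*\otimes_\C W)=w_2(W)$. Taking $w_2$ in
\eqref{twoways} and applying Lemma \ref{stiefel} gives:
\[
w_2(\uR\oplus L)=w_2(Y)=0 .
\]
Hence $\uR\oplus L$ is associated to a principal $\Spin(3)$-bundle over $Y$. As $\Spin(3)\cong S^3$ is
2-connected, this principal bundle has a section by (T1), which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Attaching an open collar to $\partial M$ embeds $M$ in a spin 7-manifold without boundary, so one may
assume that $\partial M=\emptyset$. Take $Y$ and $\Phi$ from Proposition \ref{key}. Let $V$ be the
space of injective linear maps $\R^3\to\R^7$. Up to homotopy, $V$ is an iterated bundle of the spheres
$S^6$, $S^5$ and $S^4$, so it is 3-connected.

Choose a frame for the image of $\Phi|_Y$, and lift it to $(\ker\Phi|_Y)^\perp\subset\uR^7$. This
gives a smooth map $f:Y\to V$ such that $\Phi_y\circ f(y)$ is injective for all $y\in Y$. By (T1),
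there is a smooth homotopy $f_t:Y\to V$ with $f_0$ constant and $f_1=f$. Let $\pi:U\to Y$ be an open
tubular neighbourhood. Since $Y$ is a closed subset, there is a smooth function $\beta:M\to[0,1]$
which is supported in $U$ and equals 1 on $Y$. Setting $F(x)=f_{\beta(x)}(\pi(x))$ on $U$, and $F=f_0$
elsewhere, extends $f$ to a smooth map $F:M\to V$.

The map $\Phi_x\circ F(x):\R^3\to T_xM$ is injective for $x\in Y$ by the choice of $f$, and for
$x\notin Y$ because $\Phi_x$ is invertible. The images of the standard basis of $\R^3$ are the required
vector fields.
\end{proof}

The rest is essentially linear algebra.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $M$ is spin. As before, a unit spinor gives a $\Gtwo$ 3-form $\varphi$. By Theorem
\ref{fields} and the Gram--Schmidt process, there are vector fields $u,v$ which are orthonormal for
the metric of $\varphi$. Writing $\flat$ for the metric dual, put:
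\[
\sph=2\,u^\flat\wedge v^\flat\wedge(u\times v)^\flat-\varphi .
\]
By (G2), each tangent space has an oriented basis in which $\varphi=\varphi_0$, $u=e_1$ and $v=e_2$.
In this basis $u\times v=e_3$, so:
\[
\sph=2\theta^{123}-\varphi_0
=\theta^{123}-\theta^{145}-\theta^{167}-\theta^{246}+\theta^{257}+\theta^{347}+\theta^{356}.
\]
Changing the signs of $e_2$ and $e_3$ preserves the orientation and turns this expression into
$\sph_0$. Thus $\sph$ is a $\sG$ 3-form.

Conversely, let $\sph$ be a $\sG$ 3-form on $M$, with metric $\sg$ and cross product $\times$.
Diagonalising $\sg$ against any Riemannian metric gives a $\sg$-orthogonal splitting $TM=P\oplus Q$,
where $P$ is positive definite of rank 3 and $Q$ is negative definite of rank 4. Subscripts will
denote components in this splitting. If $p_1,p_2\in P_x$ are orthonormal, then $p_1\times p_2$ has
positive square by \eqref{norm}. So $p_3=(p_1\times p_2)_P$ is non-zero, and
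$\sph(p_1,p_2,p_3)=\sg(p_3,p_3)>0$. Hence $\sph|_P$ is nowhere zero and $P$ is orientable.

By (T1), $Q$ has a nowhere zero section $q$ over the 2-skeleton $X$ of a triangulation of $M$. For
$x\in X$ and $0\ne p\in P_x$, the vector $p\times q$ has negative square by \eqref{norm}, so
$(p\times q)_Q\ne0$. This component is orthogonal to $q$, because $\sph(p,q,q)=0$. Therefore
$(t,p)\mapsto tq+(p\times q)_Q$ is an isomorphism $\uR\oplus P\to Q$ over $X$. It follows that
$w_2(M)|_X=2w_2(P)|_X=0$. Restriction to $X$ is injective on $H^2(M;\Z/2)$, so $M$ is spin.
\end{proof}

\begin{Rk}
Theorem \ref{main} fails for general spin bundles of rank 7, even over 6-dimensional complexes. Indeed,
the inclusion of the 5-skeleton $\Sigma\mathbb{CP}^2\subset\SU(3)$ is the clutching map of an
$\SU(3)$-bundle $E$ over $\Sigma^2\mathbb{CP}^2=S^4\cup e^6$ with $w_4\ne0$, and Wu's formula gives
$w_6=\mathrm{Sq}^2w_4\ne0$. A $\sG$-structure on $\uR\oplus E$ would split it as $P\oplus Q$, with
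ranks 3 and 4. The base is 3-connected, so $w(P)=1$ and $w_6(E)=w_6(Q)=0$, a contradiction. Every
proof must therefore use some property of manifolds. Here that property is Lemma \ref{stiefel}, which
enters through \eqref{twoways}.
\end{Rk}

\end{document}
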